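# Deciding Prefix Classes in Many-sorted First-order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the classical decision problem for the prefix classes of many-sorted relational first-order logic. For every sorted quantifier prefix, with and without equality, we determine whether satisfiability is decidable, whether finite satisfiability is decidable, and whether the finite model property holds. One decidable family has no one-sorted counterpart and contains sentences with only infinite models. We decide its finite satisfiability problem by a game, and show that both problems are 2ExpTime-complete for its normal form when arities are bounded.

## 1 Introduction

Verification conditions are usually many-sorted. A model of a conference system, for instance, distinguishes reviewers, papers and rounds of discussion. The statement that every paper has a reviewer alternates quantifiers, but it does no harm unless some other statement leads back from reviewers to papers. Sorts can thus make a formula tractable although its unsorted prefix belongs to an undecidable class.

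For one sort and relational signatures, the decidable prefixes are known [3]. They are ∃\*∀\*, ∃\*∀∃\* and, without equality, ∃\*∀∀∃\*. Each has the finite model property. For several sorts, verification tools mostly rely on the *stratified* fragment, which generalizes ∃\*∀\* [1, 15, 16]. Abadi, Rabinovich and Sagiv [1] tried to carry the whole classification over to sorts. They found that the naive extension fails and that a finer one is needed. To our knowledge, it has been missing since.

We give this classification. Our starting point is the method that Finkbeiner, Müller, Seidl and Zălinescu [7] use for multi-agent workflows. They obtain decidability by instantiating quantifiers, sort by sort, with finitely many Skolem terms. They obtain undecidability from periodic tilings whose two axes are time points and agents. We apply the instantiation only to those sorts for which it terminates, and study the quantifiers that survive.

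With one surviving universal quantifier the problem is decidable, and with three it is not. With two, we read their sorts as time points and agents and ask two questions. Can a time point choose a successor independently of the agent? Can it single out an agent? The answers determine the status of the prefix.

Successors without singled-out agents give a decidable family that lacks the finite model property. This cannot happen for relational prefix classes with one sort. We also decide finite satisfiability for this family, by adapting techniques from population control [2]. The results are optimal: for every remaining prefix, both problems are undecidable.

## 2 Preliminaries

### 2.1 Many-sorted Logic

A *signature* has finitely many sorts, constants and relation symbols, and no function symbols of positive arity. We assume that each sort has a constant, adding unused ones if necessary. A structure has a non-empty universe $U_s$ for each sort $s$. It is *finite* if all its universes are. Equality compares terms of the same sort.

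A *prefix* is a word $w$ over the letters $\forall_s$ and $\exists_s$. We write $[w]_=$ for the prenex sentences with prefix $w$ over arbitrary signatures, and $[w]$ for those without equality. Quantifiers may be vacuous, so a lower bound for a subsequence of $w$ also holds for $w$.

A class has the *finite model property* (FMP) if each of its satisfiable sentences has a finite model. Satisfiability and finite satisfiability then coincide, and both are decided by searching in parallel for a refutation and for a finite model.

Relativizing quantifiers and constants to unary sort predicates turns a sentence into a one-sorted one with the same quantifier pattern. This preserves satisfiability and finite satisfiability in both directions.

### 2.2 Classical Results

A *tiling system* is a finite set $D$ with relations $H,V\subseteq D^2$. A *tiling* is a map $f:\mathbb N^2\to D$ with $H(f(i,j),f(i+1,j))$ and $V(f(i,j),f(i,j+1))$ for all $i,j$. A *periodic tiling* is such a map on $\mathbb Z_p^2$ for some $p\ge1$. We use the following known results.

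**Theorem 2.1.**

1. *The one-sorted classes $[\exists^*\forall\exists^*]_=$ and $[\exists^*\forall\forall\exists^*]$ have the FMP* [3, Ch. 6].
2. *Satisfiability and finite satisfiability are undecidable for one-sorted sentences in $[\forall\forall\exists]_=$ that use no constants and only unary and binary relations* [9; 3, Ch. 4].
3. *No decidable set contains all tiling systems that have a periodic tiling and no system that has no tiling* [12].
4. *In a finite parity game, each player has a positional strategy that wins from all of that player's winning positions. With $n$ positions and $d$ priorities, these positions can be computed in time $n^{O(d)}$* [11].
5. *Alternating exponential space equals 2ExpTime* [4].

## 3 Sorted Prefixes

In this section we define the parameters that govern a prefix. We then settle all cases that reduce to or from classical problems.

### 3.1 Width, Successors and Diagonals

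The *pivot* of $w$ is the leftmost letter $\forall_s$ that has a letter $\exists_s$ of the same sort somewhere to its right. A sort is *active* if it is existentially quantified to the right of the pivot, and *bounded* otherwise. If there is no pivot, all sorts are bounded.

The *width* of $w$ is the number of its universal quantifiers over active sorts. None of these lies to the left of the pivot, since it would then be an earlier candidate for the pivot.

Let $w$ have width 2, with pivot $\forall_A$ and second active universal quantifier $\forall_B$. We say that:

- $w$ has a *successor* if some $\exists_A$ stands between these two quantifiers;
- $w$ has a *diagonal* if $A=B$ or some $\exists_B$ stands between them.

**Theorem 3.1 (Classification).** *Every prefix $w$ has the status given in the table. Each entry applies to both satisfiability and finite satisfiability, and for each problem one algorithm covers all decidable entries.*

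| Prefix $w$ | $[w]$ | $[w]_=$ |
|---|---|---|
| width at most 1 | decidable, FMP | decidable, FMP |
| width 2, no successor, no diagonal | decidable, FMP | decidable, FMP |
| width 2, diagonal only | decidable, FMP | undecidable |
| width 2, successor only | decidable, no FMP | decidable, no FMP |
| width 2, successor and diagonal | undecidable | undecidable |
| width at least 3 | undecidable | undecidable |

The proof is completed in Section 4.4. With a single sort, every prefix of width 2 has a diagonal, and the table becomes the classical one.

**Example 3.2.** The prefix $\exists_B\forall_A\exists_A\forall_B$ has width 1. The prefix $\forall_A\exists_B\forall_B\exists_A$ has a diagonal only, and $\forall_A\exists_A\exists_B\forall_B$ has a successor and a diagonal. All three project to $\forall\exists$ on $A$ and to $\exists\forall$ on $B$. Thus the projections do not determine the status.

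### 3.2 Instantiating Bounded Sorts

**Lemma 3.3.** *From $\varphi\in[w]_=$ one can compute a finite set $\Phi$ of prenex sentences over the active sorts with the following properties.*

1. *$\varphi$ is (finitely) satisfiable iff some member of $\Phi$ is.*
2. *The prefix of each member arises from $w$ by deleting everything left of the pivot, deleting all quantifiers over bounded sorts, and repeating existential quantifiers. If there is no pivot, the members are propositional.*
3. *If $\varphi$ is equality-free, so are the members.*

*Proof.* Skolemize $\varphi$. A Skolem function with values in a bounded sort belongs to a quantifier that is not preceded by the pivot. If $\forall_t$ precedes that quantifier, then all letters $\exists_t$ precede this $\forall_t$. In particular, $t$ is bounded. By induction along the prefix, each bounded sort therefore has finitely many ground terms. Let $N$ be a computable bound on their number.

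In a model of the Skolemized sentence, shrink each bounded sort to the values of its ground terms. The result is closed under all Skolem functions, so it is again a model. It thus suffices to consider models whose bounded sorts have at most $N$ elements.

Fix universes of at most this size for the bounded sorts, and values for their constants. There are finitely many choices. For each, expand the quantifiers over bounded sorts into conjunctions and disjunctions. Evaluate the equalities over these sorts, and move arguments of these sorts into the names of the relation symbols.

To the right of the pivot, this introduces only conjunctions of formulas with the same prefix. We merge them from the inside out, using
$$(\forall x.\alpha)\wedge(\forall x.\beta)\equiv\forall x.(\alpha\wedge\beta),\qquad(\exists x.\alpha)\wedge(\exists x'.\beta)\equiv\exists x\exists x'.(\alpha\wedge\beta),$$
with variables suitably renamed. The existential quantifiers remaining left of the pivot are now in the scope of no universal quantifier, and we replace them by fresh constants. What remains is a positive Boolean combination of sentences with a common prefix. We put it in disjunctive normal form, merge each disjunct as before, and add the disjuncts to $\Phi$. ∎

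### 3.3 Decidability and Its Limits

**Theorem 3.4.** *If $w$ has width at most 1, then $[w]_=$ has the FMP. If $w$ has width 2 and no successor, then $[w]$ has the FMP.*

*Proof.* The first claim follows from Lemma 3.3 and Theorem 2.1(1). For the second, Lemma 3.3 leaves equality-free sentences
$$\varphi=\forall x{:}A.\,\exists u_1\dots u_k.\,\forall y{:}B.\,\exists\bar v.\ \psi$$
in which no $u_i$ has sort $A$. We represent $u_i$ by a tagged copy of $x$.

The *tags* of a sort $s$ are $0$, with *base sort* $s$, and each $i$ such that $u_i$ has sort $s$, with base sort $A$. For every relation symbol $R$ and every choice $\bar j$ of tags for its arguments, introduce a symbol $R^{\bar j}$ over the base sorts.

A structure $\mathcal N$ for the new signature defines a structure $\mathcal N^+$ for the old one. Its elements of sort $s$ are the pairs $(j,d)$, where $j$ is a tag of $s$ and $d$ has the base sort of $j$. Constants get the tag $0$, and $R$ is read off from the relations $R^{\bar j}$.

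For each tag $j$ of $B$, let $\psi_j(x,y,\bar v)$ be the quantifier-free formula which says in $\mathcal N$ that $\psi$ holds in $\mathcal N^+$ under the assignment
$$x\mapsto(0,x),\quad u_i\mapsto(i,x),\quad y\mapsto(j,y),\quad v_l\mapsto(0,v_l).$$
Put $\varphi'=\forall x.\bigwedge_j\forall y\,\exists\bar v.\,\psi_j$, where $y$ has the base sort of $j$. Since $0$ is the only tag of $A$, $\mathcal N\models\varphi'$ implies $\mathcal N^+\models\varphi$.

If $\varphi$ is satisfiable, its Skolemization has a Herbrand model. Let $f_i$ be the Skolem function of $u_i$. The Herbrand model has the form $\mathcal N^+$: take for $\mathcal N$ the terms whose head is no $f_i$, and identify $(i,d)$ with $f_i(d)$. The Skolem terms for $\bar v$ lie in $\mathcal N$, so $\mathcal N\models\varphi'$.

After relativization, the quantifiers $\forall y$ in $\varphi'$ can be merged, which gives a sentence in $[\exists^*\forall\forall\exists^*]$. So $\varphi'$ has a finite model, and then so does $\varphi$. ∎

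The next theorem supplies all negative entries of the table.

**Theorem 3.5.** *Satisfiability and finite satisfiability are undecidable for*

1. *$[w]$, if $w$ has width 2, a successor and a diagonal;*
2. *$[w]$, if $w$ has width at least 3;*
3. *$[w]_=$, if $w$ has width 2 and a diagonal.*

*Unary and binary relations suffice.*

*Proof.* For (1) and (2), we turn a tiling system into a sentence such that a periodic tiling gives a finite model and any model gives a tiling. Theorem 2.1(3) then applies to both problems.

We write $F(s,t)$ for a tile-valued term, encoded by one binary relation per tile. Equations between such terms, and the relations $H$ and $V$ on them, are quantifier-free formulas. Whenever both arguments are universal variables, we tacitly add a conjunct saying that exactly one of the relations holds.

(1) For $A\ne B$, take the prefix $\forall x{:}A\,\exists x'{:}A\,\exists z{:}B\,\forall y{:}B$, with the existential quantifiers in either order, and the matrix
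$$F(x,y)=R(z,y)\ \wedge\ G(x,y)=R(y,z)\ \wedge\ H(F(x,y),F(x',y))\ \wedge\ V(G(x,y),G(x',y)).$$
For $A=B$, drop $\exists z$ and replace $z$ by $x$.

A periodic tiling $f$ gives a model on $\mathbb Z_p$ with $F=R=f$, $G(x,y)=f(y,x)$, $x'=x+1$ and $z=x$. Conversely, in any model choose $a_0$, and let $a_{n+1},b_n$ be the witnesses $x',z$ for $x=a_n$. Then
$$f(i,j):=F(a_i,b_j)=R(b_i,b_j)=G(a_j,b_i)$$
is a tiling by the last two conjuncts.

(2) Let $\forall x{:}A$ be the pivot, and let $\forall y{:}B$ and $\forall z{:}C$ be two further active universal quantifiers. The sorts need not be distinct. Each is existentially quantified somewhere right of the pivot, which provides variables $x'{:}A$, $y'{:}B$ and $z'{:}C$. We use $x$ in place of $y'$ if $B=A$, use $x$ in place of $z'$ if $C=A$, and use $y'$ in place of $z'$ if $B=C$. One existential quantifier per sort is then enough.

The matrix is $\chi\wedge\eta$, where
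$$\chi=E_1(x,y')\wedge E_2(x,z')\wedge E_3(y',z')\wedge S_1(z',x')$$
and $\eta(x,y,z)$ is the conjunction of
$$\begin{gathered}
S_1(z,x)\wedge E_1(x,y)\to S_2(z,y),\\
E_2(x,z)\to F(x,y)=G(z,y),\qquad S_1(z,x)\to H(G(z,y),F(x,y)),\\
E_3(y,z)\to F(x,y)=R(x,z),\qquad S_2(z,y)\to V(R(x,z),F(x,y)).
\end{gathered}$$

Given a periodic tiling $f$, interpret all sorts by $\mathbb Z_p$, each $E_i$ by equality, each $S_i(s,t)$ by $t=s+1$, and $F,G,R$ by $f$. The witnesses $x'=x+1$ and $y'=z'=x$ depend only on $x$. They therefore work wherever the existential quantifiers stand.

Conversely, any model satisfies $\forall x\exists x'y'z'.\chi$ and $\forall xyz.\eta$. Choose $a_0$, and let $a_{n+1},b_n,c_n$ witness $\chi$ for $x=a_n$. The first line of $\eta$ gives $S_2(c_n,b_{n+1})$. Put $f(i,j)=F(a_i,b_j)$. The second line, with $z=c_i$, gives $H(f(i,j),f(i+1,j))$. The third, with $z=c_j$, gives $V(f(i,j),f(i,j+1))$.

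(3) By (1) we may assume that there is no successor, so some $\exists_A$ follows $\forall_B$. If $A=B$, Theorem 2.1(2) applies. Otherwise $w$ contains $\forall_A\exists_B\forall_B\exists_A$.

Let $\forall z\forall y\exists v.\psi$ be a sentence as in Theorem 2.1(2), read over the sort $B$. Write each atom containing $v$, including equalities, as $\alpha(v,t)$ with $t\in\{z,y\}$, where $t$ need not occur. Obtain $\psi'$ by replacing it with $R_\alpha(x',t)$, for a new symbol $R_\alpha$. Consider
$$\forall x{:}A\,\exists z{:}B\,\forall y{:}B\,\exists x'{:}A.\ \ \psi'\wedge\bigwedge_\alpha\big(R_\alpha(x,y)\leftrightarrow\alpha(z,y)\big).$$
A model of the given sentence yields a model of this one, with $U_A$ a copy of $U_B$ and $z=x$. Conversely, take a model of this sentence with Skolem functions $h$ for $z$ and $g$ for $x'$. The substructure on $h(U_A)$ satisfies the given sentence: for $z=h(a)$ and $y=b$, take $v=h(g(a,b))$. Both translations preserve finiteness. ∎

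## 4 Diagonal-free Sentences

It remains to treat width 2 without a diagonal. By Lemma 3.3, it suffices to consider sentences
$$\varphi=\forall x{:}A.\,\exists\bar u.\,\forall y{:}B.\,\exists\bar v.\ \psi$$
where $A\ne B$ and no variable in $\bar u$ has sort $B$. We call them *diagonal-free*. They may use equality, constants, further sorts and relations of any arity. The variables of sort $A$ in $\bar u$ are called *directions*.

**Example 4.1.** Let $P(x,y)$ say that agent $y$ is informed at time $x$. The sentence
$$\forall x{:}A\,\exists u{:}A\,\forall y{:}B\,\exists v{:}B.\ (P(x,y)\to P(u,y))\wedge\neg P(x,v)\wedge P(u,v)$$
says that the set of informed agents grows strictly at each step. It holds on $\mathbb N$ with $P(x,y)$ iff $y<x$. It has no finite model.

### 4.1 Arrays

**Blocks.** The *terms* of $\varphi$ are its variables and the constants. A *block* is a maximal consistent set of literals over these terms that implies $\psi$. We view it as a finite structure whose elements are the equality classes of terms. Let $\Theta$ be the set of blocks, and let $m=|\Theta|$.

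For a tuple $\bar t$ of terms or elements, $\theta[\bar t]$ denotes the atomic type of $\bar t$ in the block $\theta$. Types always take the constants into account. For $\Gamma\subseteq\Theta$, put $\Gamma[\bar t]=\{\theta[\bar t]:\theta\in\Gamma\}$.

**Profiles.** A *profile* is a non-empty set $\Gamma\subseteq\Theta$ such that:

- (P1) $\theta[x,\bar u]$ is the same for all $\theta\in\Gamma$;
- (P2) $\theta[x,\bar u,t]\in\Gamma[x,\bar u,y]$ for all $\theta\in\Gamma$ and all terms $t$ of sort $B$.

A non-empty set $\mathcal G$ of profiles is *closed* if:

- (C1) $\Gamma[y]$ is the same for all $\Gamma\in\mathcal G$;
- (C2) for all $\Gamma\in\mathcal G$, $\theta\in\Gamma$ and terms $s$ of sort $A$, there is $\Gamma'\in\mathcal G$ such that $\theta[s,t]\in\Gamma'[x,y]$ for all terms $t$ of sort $B$;
- (C3) for all $\Gamma\in\mathcal G$ and directions $u$, there is $\Gamma'\in\mathcal G$ with $\Gamma'[x,y]=\Gamma[u,y]$.

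**Rows and columns.** An *array* consists of a set $Y$ of *columns* and a set $X$ of *rows* $a:Y\to\Theta$ such that:

- (A1) the images of the rows form a closed set of profiles;
- (A2) $a(b)[y]$ depends only on $b$;
- (A3) for each row $a$ and direction $u$, some row $a'$ satisfies $a'(b)[x,y]=a(b)[u,y]$ for all $b$.

We call $a(b)[y]$ the type of the column $b$, and $a(b)[x]$ the type of the row $a$. The array is *finite* if $Y$ is.

**Lemma 4.2.** *$\varphi$ has a (finite) model iff it has a (finite) array.*

*Proof.* Take a model with Skolem functions $\bar f,\bar g$. Let $Y=U_B$, and let each $d\in U_A$ contribute the row that maps $b$ to the type of $(d,\bar f(d),b,\bar g(d,b))$. Conditions (P1), (C1) and (A2) are immediate. For (P2), use the value of $t$ as a column. For (C2), (C3) and (A3), use the row of the value of $s$ or $u$.

Conversely, let $(X,Y)$ be an array. We glue a model together from copies of blocks.

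**Copying columns.** Let $r$ be the number of terms of sort $B$, and put $Y^*=Y\times\{1,\dots,2r\}\times\mathbb Z_3$. A new column has the type of its first component. Its last component is its *level* $\ell$.

Call $\pi:Y^*\to Y$ *fair* if it preserves types and every column of $Y$ has at least $r$ preimages on each level. The projection is fair, and it stays fair after a type-preserving change of at most $r$ values.

Let $X^*$ consist of the maps $a\circ\pi$ with $a\in X$ and $\pi$ fair. We take each in three copies, one for each level in $\mathbb Z_3$. Conditions (A1)–(A3) still hold; for (A3), use the same $\pi$.

**The universe.** An element of a block is *named* if it is the value of a constant. It is *new* if it is not named and is the value of neither $x$ nor $y$. A new element is *early* if it is the value of a variable in $\bar u$, and *late* otherwise. New elements of sort $B$ are late, since $\varphi$ is diagonal-free.

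By (P1) and (C1), all blocks in the array agree on their named elements. By (P1), the blocks of one row agree on their early elements. Our universe consists of:

- the named elements;
- a copy $\langle a,p\rangle$ for each $a\in X^*$ and each early element $p$ of its blocks;
- a copy $\langle a,b,p\rangle$ for each $a\in X^*$, $b\in Y^*$ and each late element $p$ of $a(b)$.

It is finite if $Y$ is. We assign a row $\hat d\in X^*$ to each element $d$ of sort $A$, and a column $\hat e\in Y^*$ to each element $e$ of sort $B$. Below, $\theta=a(b)$.

1. An element named by $c$ gets a row whose type says $x=c$, or a column whose type says $y=c$. These exist by (C2) and (P2).
2. A copy $\langle a,b,q\rangle$ of sort $B$ gets a column $b_q$ of level $\ell(b)+1$ with $a(b_q)[x,\bar u,y]=\theta[x,\bar u,q]$. By (P2) and fairness, we can choose distinct columns for distinct $q$. For the value $q$ of $y$, we set $b_q=b$.
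3. A copy $\langle a,p\rangle$ of sort $A$ gets a row $a'$ of level $\ell(a)+1$ with $a'(b')[x,y]=a(b')[p,y]$ for all $b'$. It exists by (A3).
4. A copy $\langle a,b,p\rangle$ of sort $A$ gets a row $a'$ of level $\ell(a)+1$ with $a'(b_q)[x,y]=\theta[p,q]$ for all the columns $b_q$ of item 2.

To find the row in item 4, use (C2) to get $a''\in X$ and columns $c_q\in Y$ with $a''(c_q)[x,y]=\theta[p,q]$. Both $c_q$ and $b_q$ have the type $\theta[q]$, and the $b_q$ are distinct. So the projection can be changed to a fair map $\pi$ with $\pi(b_q)=c_q$. Take $a'=a''\circ\pi$.

The level of an element of sort $A$ or $B$ is that of its row or column.

**Placing the blocks.** For $d$ of sort $A$ and $e$ of sort $B$, let $a=\hat d$, $b=\hat e$ and $\theta=a(b)$. Define a map $\iota=\iota_{d,e}$ on $\theta$. It fixes named elements, sends the values of $x$ and $y$ to $d$ and $e$, and sends each new element $p$ to $\langle a,p\rangle$ or $\langle a,b,p\rangle$.

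Items 1–4 give every element a row or column of its own type. Hence $\theta$ says $x=c$ exactly when $c$ names $d$, and likewise for $y$ and $e$. So $\iota$ is well defined. It is injective, because the copies of sorts $A$ and $B$ differ in level from $d$ and $e$, respectively.

For all elements $p$ of sort $A$ and $q$ of sort $B$ in $\theta$, we have
$$\theta[x,\bar u,q]=a(\widehat{\iota q})[x,\bar u,y],\tag{1}$$
$$\theta[p,q]=\widehat{\iota p}\,(\widehat{\iota q})[x,y].\tag{2}$$
Equation (1) is trivial for the value of $y$. It holds by item 2 for new $q$, and by (P1) for named $q$. If $p$ or $q$ is named, (2) follows from the preservation of types. Otherwise it follows from (1) if $p$ is the value of $x$, from (1) and item 3 if $p$ is early, and from item 4 if $p$ is late.

**Consistency.** We show that any two maps $\iota=\iota_{d,e}$ and $\iota'=\iota_{d',e'}$ induce the same relations on the intersection $I$ of their images. Call an element of $I$ *shared* if it is the image of a new element under both maps.

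An unnamed, unshared element of $I$ is one of $d,d',e,e'$. There is at most one such element of sort $A$. Otherwise $d$ would be new for $\iota'$ and $d'$ new for $\iota$. This would give $\ell(d)=\ell(d')+1$ and $\ell(d')=\ell(d)+1$, which is impossible in $\mathbb Z_3$. The same argument applies to $B$. There are three cases.

- *A late copy is shared.* Then $\hat d=\hat d'$ and $\hat e=\hat e'$. The two maps place the same block and agree on its new elements. If $d\in I$ is unnamed, it is not new for $\iota'$, so $d=d'$. The same holds for $e$. Hence the inverse maps agree on $I$.
- *An early copy is shared, but no late copy.* Then $\hat d=\hat d'$. If $d$ or $d'$ is an unnamed element of $I$, comparing levels gives $d=d'$. So every unnamed element of $I$ outside sort $B$ has the same role among $x,\bar u$ under both maps. Moreover, $I$ has at most one unnamed element of sort $B$. The maps agree by (1).
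- *Nothing is shared.* Apart from named elements, $I$ has at most one element of sort $A$, at most one of sort $B$, and no others. The maps agree by (2).

Interpret each relation by the union of its images under all maps $\iota_{d,e}$. Each map is then an embedding, so the images of the variables satisfy $\psi$. The images of $\bar u$ depend only on $d$. Hence $\varphi$ holds. ∎

### 4.2 Satisfiability

**Lemma 4.3.** *$\varphi$ has an array iff there is a closed set of profiles. If $\varphi$ has no direction, the array can be chosen finite.*

*Proof.* One implication is (A1). For the other, let $\mathcal G$ be closed, and let $\mathcal T$ be the common set $\Gamma[y]$. Put $Y=\mathcal T\times\mathbb N$. Take as rows all maps $a$ that have their image in $\mathcal G$, satisfy $a(\tau,n)[y]=\tau$, and take each of their values infinitely often. Every member of $\mathcal G$ is the image of a row.

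For (A3), let $a$ have image $\Gamma$, and choose $\Gamma'$ by (C3). For each $q\in\Gamma[u,y]$, infinitely many columns satisfy $a(b)[u,y]=q$. Distribute them among the blocks $\theta'\in\Gamma'$ with $\theta'[x,y]=q$, giving infinitely many to each. Column types are preserved, since they are part of $q$.

Without directions, (A3) is void. We can then use $Y=\mathcal T\times\{1,\dots,m\}$ and drop the requirement that values repeat infinitely often. ∎

### 4.3 Finite Satisfiability

With finitely many columns, repeated splitting may exhaust the supply. We detect this with the capacity condition of Bertrand, Dewaskar, Genest, Gimbert and Godbole [2]. The next two proofs adapt their arguments to arrays. We assume that there is at least one direction.

**The game.** Fix a closed set $\mathcal G$ and a profile $\Gamma_0\in\mathcal G$. In round $n$, Spoiler picks a direction $u$, and Builder answers with some $\Gamma_{n+1}\in\mathcal G$ such that $\Gamma_{n+1}[x,y]=\Gamma_n[u,y]$.

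A play defines a layered graph. Layer $n$ has the at most $m$ vertices $\Gamma_n[x,y]$. Each $\theta\in\Gamma_n$ contributes an edge from $\theta[x,y]$ in layer $n$ to $\theta[u,y]$ in layer $n+1$. Every vertex has an outgoing edge, and every vertex outside layer 0 has an incoming edge.

An *accumulator* is a set of vertices closed under successors. An *entry* is an edge leading into it from outside. Builder wins if every accumulator has finitely many entries. In Example 4.1 she always loses: the types containing $P(x,y)$ form an accumulator with an entry in every round.

**Lemma 4.4.** *One can construct a deterministic parity automaton with $2^{O(m^3)}$ states and $O(m)$ priorities that reads the successive edge sets of a play and accepts iff Builder wins.*

*Proof.* For $j\le n$, let $G_{j,n}$ be the reachability relation from layer $j$ to layer $n$. Let $P_{j,n}$ partition layer $n$ according to the set of ancestors in layer $j$. If $j\le j'\le n$, then $P_{j',n}$ refines $P_{j,n}$.

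The automaton stores a list of relations $G_{j,n}$, ordered by their *start times* $j$. It does not store the times themselves. Initially the list contains only the identity relation, for $j=0$. On reading an edge set, the automaton:

1. composes every item with the edge set;
2. appends $G_{n+1,n+1}$;
3. deletes every item whose partition equals that of the preceding item.

At most $m$ items remain. A list position holding start time $j$ *leaks* if some edge just read joins two vertices with different ancestor sets in layer $j$.

The automaton accepts iff, for every position $i$ that leaks infinitely often, there are infinitely many deletions at positions up to $i$. This is a parity condition. Give priority $2i$ to a deletion at position $i$ and $2i+1$ to a leak there, and use a large even priority by default. Emit the least priority of each step, and require the least one emitted infinitely often to be even.

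Suppose the automaton rejects. Then some position is eventually held by a fixed start time $j$ and leaks infinitely often. Each leaking edge is an entry into the set of descendants of some vertex in layer $j$. One of these finitely many accumulators has infinitely many entries, so Builder loses.

Suppose it accepts. Let $j$ be the largest start time that is never deleted. It exists because $0$ is never deleted and the list has bounded length. Eventually $j$ has a fixed position $i$ and there are no more deletions at positions up to $i$. Position $i$ therefore leaks only finitely often. From some layer $N\ge j$ on, the vertices thus fall into finitely many *strands*, according to their ancestors in layer $j$, with no edge between different strands.

Every start time after $j$ is eventually deleted. Hence arbitrarily large start times $j''$ are deleted at position $i+1$, each at a time $n$ with $P_{j'',n}=P_{j,n}$. By refinement, every $j'\ge j$ has some $n\ge j'$ with $P_{j',n}=P_{j,n}$.

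Now let an accumulator contain a vertex $p$ in a layer $j'\ge N$, and take such an $n$. The descendants of $p$ in layer $n$ form a non-empty union of classes of $P_{j',n}=P_{j,n}$. They therefore fill layer $n$ of the strand of $p$. The accumulator then contains this strand from layer $n$ on, and has no later entries in it. So each strand contains finitely many entries, and Builder wins. ∎

**Lemma 4.5.** *$\varphi$ has a finite array iff there is a closed set $\mathcal G$ in which Builder has a winning strategy from every profile.*

*Proof.* Given a finite array, let $\mathcal G$ consist of the images of its rows. Builder follows rows $a_0,a_1,\dots$ supplied by (A3). Each column $b$ traces a path through the vertices $a_n(b)[x,y]$, and these paths cover all edges. A path enters an accumulator at most once, so there are at most $|Y|$ entries.

Conversely, form the product of the game with the automaton of Lemma 4.4. Let $M$ be its number of positions, and fix a positional winning strategy for Builder.

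In a play following this strategy, every accumulator has entries in at most $K=M2^m$ rounds. Otherwise two rounds with entries would start in the same position, with the same part of the current layer in the accumulator. Spoiler could repeat the moves between them forever and produce an accumulator with infinitely many entries.

Let $\mathcal T$ be the common set $\Gamma[y]$, and put
$$Y=\mathcal T\times\{1,\dots,m^2(2m)^K\}.$$
For each $\Gamma_0\in\mathcal G$, place all columns on the vertices of layer 0, respecting types, with at least $m(2m)^K$ on each vertex. Along any play following the strategy, define the row $a_n$ by dividing the columns on each vertex $q$ as evenly as possible among the blocks $\theta\in\Gamma_n$ with $\theta[x,y]=q$. When Spoiler picks $u$, column $b$ moves to the vertex $a_n(b)[u,y]$.

We show by induction on $n$ that each vertex $q$ in layer $n$ holds at least $m$ columns. Let $W_j$ be the set of its ancestors in layer $j$, with $W_n=\{q\}$, and let $\mu_j$ count the columns on $W_j$. The vertices outside all $W_j$ form an accumulator.

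If round $j<n$ has no entry into this accumulator, then $\mu_{j+1}\ge\mu_j$. In any round $j<n$, a vertex of $W_j$ holds $c\ge m$ columns by induction and has an edge into $W_{j+1}$. It sends at least $\lfloor c/m\rfloor\ge c/(2m)$ columns along that edge, so $\mu_{j+1}\ge\mu_j/(2m)$. Consequently,
$$\mu_n\ge\mu_0/(2m)^K\ge m.$$

Every block of $\Gamma_n$ thus receives a column, so $a_n$ has image $\Gamma_n$. The rows obtained from all starting profiles and all such plays satisfy (A1)–(A3). ∎

### 4.4 Decision Procedure

**Theorem 4.6.** *Satisfiability and finite satisfiability are decidable for diagonal-free sentences. Those without directions have the FMP.*

*Proof.* The second claim follows from Lemmas 4.2 and 4.3.

For each $\mathcal T\subseteq\Theta[y]$, start with all profiles $\Gamma$ such that $\Gamma[y]=\mathcal T$. Repeatedly delete profiles that violate (C2) or (C3). For finite satisfiability, whenever the current set is closed, also delete the profiles from which Builder loses, and continue. Accept if the process stabilizes at a non-empty set for some $\mathcal T$.

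Such a set is a witness for Lemma 4.3 or Lemma 4.5, respectively. Conversely, no member of a witness is ever deleted, since additional profiles only add choices in (C2), in (C3) and for Builder. Lemma 4.2 finishes the proof. ∎

*Proof of Theorem 3.1.* Theorem 3.4 gives the first row and the decidable entry of the third. Theorem 3.5 gives all undecidable entries. Lemma 3.3 and Theorem 4.6 give the second row and decidability in the fourth.

A prefix in the fourth row contains $\forall_A\exists_A\forall_B\exists_B$, because $B$ is active and there is no diagonal. Example 4.1 shows that the FMP fails for it. Finally, the row of a prefix is computable and all procedures are uniform in the sentence. ∎

## 5 Complexity

**Theorem 5.1.** *For every fixed bound of at least 2 on the arity of relations, satisfiability and finite satisfiability of diagonal-free sentences are 2ExpTime-complete. Hardness holds without equality.*

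*Proof.* With bounded arity, $m$ is at most exponential in the size of $\varphi$. There are at most $2^m$ profiles and at most $2^m$ sets $\mathcal T$. The parity games have doubly exponential size and $O(m)$ priorities. By Theorem 2.1(4), the procedure of Theorem 4.6 runs in doubly exponential time.

For hardness, take an alternating machine that uses $2^n$ cells, with $n$ polynomial in the input length. We may assume that all computations halt and that each configuration has two successors, with halting configurations repeating. A cell content includes the state if the head is on that cell. For $i\in\{0,1\}$, a local rule $\delta_i$ computes a cell of the $i$-th successor from the cell and its two neighbors, with addresses taken modulo $2^n$.

We use a constant $c{:}A$ and the prefix
$$\forall x{:}A\ \exists u_0,u_1{:}A\ \forall y{:}B\ \exists v_-,v_+{:}B.$$
Unary relations give each element of $B$ an $n$-bit address. Binary relations give each pair a unique cell content $C(x,y)$. There is also a unary relation $\mathit{Acc}$ on $A$. The matrix has polynomial size and says the following.

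- The addresses of $v_-$ and $v_+$ are that of $y$ minus and plus one.
- $\mathit{Acc}(c)$ holds, and $C(c,y)$ is the initial content at the address of $y$.
- $C(u_i,y)=\delta_i(C(x,v_-),C(x,y),C(x,v_+))$ for $i\in\{0,1\}$.
- If $\mathit{Acc}(x)$ holds, then $C(x,y)$ contains no rejecting state. If it contains a universal state, both $u_i$ satisfy $\mathit{Acc}$. If it contains an existential state, at least one does.

If the machine accepts, its reachable configurations and the addresses form a finite model, with $\mathit{Acc}$ marking the configurations from which it accepts.

Conversely, every address occurs in every model. Say that $a$ *encodes* a configuration if $C(a,b)$ is its content at the address of $b$, for all $b$. Then $c$ encodes the initial configuration. If $a$ encodes a reachable configuration, its witnesses $u_0,u_1$ encode the two successors. By induction on the remaining computation length, the machine accepts from every reachable configuration encoded by an element of $\mathit{Acc}$. So it accepts its input, and Theorem 2.1(5) applies. ∎

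## 6 Related Work

The closest work is that of Abadi, Rabinovich and Sagiv [1]. They give sorted fragments with the FMP and show that decidability cannot simply be inherited from the projections to single sorts. Our width-zero case lies within the known stratified fragment [1, 15, 16]. Theorem 3.1 covers every prefix and treats finite satisfiability separately. Its negative entries extend the classical reductions for $\forall\exists\forall$ by Kahr, Moore and Wang, for $\forall\forall\forall\exists$ by Surányi (see [3]), and for $\forall\forall\exists$ with equality by Goldfarb [9].

Finkbeiner et al. [7] lift sorted instantiation to first-order temporal logic and hyperproperties. Their fragment requires that all sorts can be instantiated. Lemma 3.3 applies the same step to some of the sorts, and Theorem 3.5 follows their use of time points and agents as the axes of a periodic tiling.

Other decidable extensions restrict more than the prefix. Voigt [17] restricts which variables may occur together in an atom. Dreben and Goldfarb [5] restrict the forms of atoms and obtain, among others, decidable classes without the FMP. Elad and Shoham [6] allow one ordered sort to have self-looping functions, under further restrictions, and also go beyond the FMP. Our classes place no condition on the matrix.

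Profiles are a form of the quasimodels used for monodic temporal logic [14] and for products of modal logics [8]. The lower bound of Section 5 uses an encoding of computations that is customary in that area, where diagonals are also a known source of undecidability [13]. The three levels in Lemma 4.2 follow the finite model construction for two-variable logic [10].

Accumulators, lists of reachability relations and even splitting all come from the work on population control by Bertrand et al. [2]. What we add is the connection between their capacity condition and finite models of first-order sentences.

## 7 Conclusion

We have classified the prefix classes of many-sorted relational logic, with and without equality. Once the bounded sorts are instantiated, the status of a prefix depends on its width and, at width 2, on successors and diagonals. Satisfiability and finite satisfiability are decidable for the same prefixes, but for one family they are different problems.

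The classification concerns single prenex sentences without function symbols. Conjunctions of sentences with different prefixes, as they occur in verification conditions, can have longer cycles between sorts and need a separate analysis. We also leave open the exact complexity of diagonal-free sentences with unbounded arity.
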